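\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\E}{\mathbb{E}}
\def\qed{\hfill$\blacksquare$}

\begin{document}
\title{Reversible Secrecy and Leakage-Free Key Capacity for Two-Terminal Source Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wiretapped source is reversible if the rate of secret key that can
be extracted from it equals the rate needed to create it. Chitambar,
Fortescue and Hsieh conjectured a characterization of such sources.
We disprove the conjecture with a source whose alphabets have sizes
three, four and two. We then determine, for every finite source, the
largest key rate achievable by unlimited two-way communication that
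leaks a vanishing rate of information about the observations of one
terminal. The formula is single-letter and involves a bounded number
of messages. It provides a decidable criterion for a new class of
reversible sources. It also decides when the conditional mutual
information bound on two-way key capacity is tight, whenever one
terminal's observation is a function of the other two observations.
\end{abstract}

\section{Introduction}

Two terminals that observe correlated signals can convert them into a
secret key (SK) by public discussion, even if an eavesdropper has
side information \cite{Mau93}, \cite{AhlCsi93}. Conversely, they can
spend a SK to create such signals \cite{RenWol03}, \cite{Win05}. Our
concern is with sources for which the round trip entails no loss.

Specifically, let terminals 1 and 2 and the eavesdropper observe
independent and identically distributed (i.i.d.) copies of
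finite-valued random variables (rvs) $X$, $Y$ and $Z$, respectively.
Two rates are associated with this source.

\noindent (i) {\em SK capacity}: This is the largest rate $C_S$ of a
SK that can be generated with unrestricted two-way public
communication. No general formula for it is known. It satisfies
\cite{Mau93}, \cite{AhlCsi93}, \cite{MauWol99}
\begin{equation}
I(X\wedge Y)-I(X\wedge Z)\leq C_S\leq
I(X\wedge Y\downarrow Z)\leq I(X\wedge Y|Z), \label{e1}
\end{equation}
where the intrinsic information $I(X\wedge Y\downarrow Z)$ is the
minimum of $I(X\wedge Y|\bar Z)$ over Markov chains $(X,Y)-Z-\bar Z$.

\noindent (ii) {\em Key cost}: This is the smallest rate $C_F$ of SK
from which the terminals can create the source, using public
communication that the eavesdropper could have simulated from her
observations. It is shown in \cite{Win05} that
\begin{equation}
C_F=\min\big\{I(X,Y\wedge W|\bar Z):\ (X,Y)-Z-\bar Z,\ \
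X-(W,\bar Z)-Y\big\}. \label{e2}
\end{equation}
The key cost is at least the intrinsic information \cite{RenWol03}.
With the choice $\bar Z=Z$, $W=Y$ in (\ref{e2}), we thus have
\begin{equation}
C_S\leq I(X\wedge Y\downarrow Z)\leq C_F\leq H(Y|Z). \label{e3}
\end{equation}

The source is {\em reversible} if $C_S=C_F$. Reversibility can fail
badly; indeed, there are sources with $C_S=0<C_F$ \cite{PauGis26}.
The problem of identifying the reversible sources, a classical
counterpart of the reversibility problem for entanglement, was posed
by Chitambar, Fortescue and Hsieh \cite{CFHa}. They introduced a class
of reversible sources, termed UBI-PD$\downarrow$, in which a
discussion about a single copy of the source lets both terminals
compute, without error, a common rv that carries all its secrecy. They
proved that there are no other reversible sources if $X$ or $Y$ is
binary, and conjectured the same for all alphabets.

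A closely related question, studied in \cite{CFHb}, is when
$C_S=I(X\wedge Y|Z)$. For one-way communication, a necessary and
sufficient condition is derived there from the capacity formula of
\cite{AhlCsi93}. For two-way communication, a necessary condition is
obtained by means of the intrinsic information.

Our contributions are the following. First, we show that the
conjecture of \cite{CFHa} fails as soon as a ternary alphabet is
allowed. The counterexample is elementary. Its secrecy can be
extracted in full by Slepian-Wolf (SW) data compression, with a
codeword that reveals almost nothing about the observations of
terminal 2, but by no error-free scheme of any blocklength. Second,
and this is the main technical contribution, we determine for {\em
every} source the largest SK rate achievable by interactive
communication having this leakage-free property. Third, we deduce a
finite, necessary and sufficient condition for all the inequalities in
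(\ref{e3}) to be equalities. This answers the two-way question of
\cite{CFHb} for all sources in which $Y$ is a function of $(X,Z)$. The
condition detects irreversibility in cases where the intrinsic
information cannot. We do not characterize all reversible sources; the
remaining case is described in Section V.

In related work, tradeoffs between SK rate and leakage have been
studied for one-way communication, e.g., in \cite{IgnWil09},
\cite{KitCai15}. The rate that we achieve is an instance of the
interactive lower bound of \cite{GohAna10}; what is new is the
converse. Its proof uses a dependence balance argument of the type
introduced in \cite{HekWil89}, and the differentiation formula for
product measures of \cite{Mar74}. The idea of extracting an
approximate single-letter protocol from a block protocol appears, for
other problems, in \cite{BraRao13}, \cite{TyaWat20}, and that of
following a protocol through its posterior distributions appears in
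\cite{MaIsh13}.

Section II collects definitions and standard facts. Our results are
stated in Section III and proved in Section IV, with the two steps of
the converse deferred to the appendices. Section V discusses what
remains open.

\section{Preliminaries}

\subsection{Secret Key and Leakage-Free Capacities}

Let $S=(X,Y,Z)$ take values in the finite set ${\cal S}={\cal X}
\times{\cal Y}\times{\cal Z}$, and let $\bS=(\bX,\bY,\bZ)$ consist of
$n$ i.i.d. copies $S_1,\ldots,S_n$ of $S$. Logarithms are to the base
2, and $h$ is the binary entropy function. The distance between two
probability mass functions (pmfs) is their total variation distance.

A {\em public communication} is a sequence $\bF=(F_1,\ldots,F_r)$ of
finite-valued rvs such that, with $F^{t}=(F_1,\ldots,F_t)$,
\[
F_t-(\bX,F^{t-1})-\bS\ \ \mbox{for odd } t,\qquad
F_t-(\bY,F^{t-1})-\bS\ \ \mbox{for even } t.
\]
The number $r$ is arbitrary and can depend on $n$. The terminals then
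form rvs $K$ and $K'$ with values in a finite set ${\cal K}$, where
$K-(\bX,\bF)-\bS$ and $K'-(\bY,\bF)-(\bS,K)$. These conditions allow
for private randomization at both terminals.

{\bf Definition 1}: A number $R\geq0$ is an {\em achievable SK rate}
if, for every $\varepsilon>0$ and all large $n$, there exist $\bF$,
$K$, $K'$ with
\[
\Pr\{K\neq K'\}\leq\varepsilon,\qquad
R-\varepsilon\leq\frac1nH(K|\bZ,\bF)\leq\frac1n\log|{\cal K}|
\leq R+\varepsilon .
\]
It is an {\em achievable leakage-free rate} if, in addition, we can
have
\[
\frac1nI(\bF\wedge\bY|\bZ)\leq\varepsilon .
\]
The largest such rates are the {\em SK capacity} $C_S$ and the {\em
leakage-free capacity} $C_0$, respectively.

The value of $C_S$ is unchanged if strong secrecy is required
\cite{MauWol00}. Note that by Fano's inequality,
\begin{equation}
H(K|\bY,\bF)\leq H(K|K')\leq 1+n\varepsilon(R+\varepsilon).
\label{fano}
\end{equation}

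\subsection{The Class UBI-PD$\downarrow$}

A source belongs to UBI-PD$\downarrow$ \cite{CFHa} if there exist a rv
$\bar Z$ with $(X,Y)-Z-\bar Z$ and a public communication $V$ for
$n=1$ with the following properties. The G\'acs-K\"orner common part
$J$ of $X$ and $Y$ given $\bar Z$ (cf. \cite{GacKor73}) satisfies
\[
I(X\wedge Y|J,\bar Z)=I(V\wedge J|\bar Z)=I(Z\wedge J|V,\bar Z)=0,
\]
and, after $V$, both terminals can compute a suitable labeling of $J$
without error. We shall use only the following consequence, noted in
\cite{CFHa}: for such a source, there exist $V$ and a rv $J$, which is
with probability 1 a function of $(X,V)$ and also of $(Y,V)$, such
that
\begin{equation}
H(J|Z,V)=C_S. \label{ubi}
\end{equation}

\subsection{Single-Letter Schemes}

A {\em scheme} $(V,U)$ consists of a public communication
$V=(V_1,\ldots,V_r)$ for $n=1$, and a finite-valued rv $U$ with
$U-(X,V)-S$. Its {\em yield} and {\em defect} are
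\begin{align}
\rho&=I(U\wedge Y|Z,V), \label{yield}\\
d&=I(V\wedge Y|Z)+I(U\wedge Z|Y,V). \label{defect}
\end{align}

For a pmf $q$ on ${\cal S}$, let $\Gamma(q)$ be the bipartite graph
formed by the edges $(y,z)$ with $q(y,z)>0$. Under $q$, the connected
component of $\Gamma(q)$ that contains $Y$ is a function of $Y$ as
well as of $Z$.

{\bf Definition 2}: A scheme is {\em canonical with $k$ stages} if
$r=2k$; each odd-numbered message, and $U$, take at most
$|{\cal X}|+1$ values; and each even-numbered message $V_t$ is the
index of the component of $\Gamma(P_{S|V^{t-1}})$ that contains $Y$.

\subsection{Two Standard Facts}

{\bf Lemma 1} (\cite{SleWol73}, \cite[Chapter 17]{CsiKor11}): Let
$(\bU,{\bf A},{\bf B})$ be $n$ i.i.d. copies of finite-valued rvs
$(U,A,B)$, and let $\varepsilon>0$ be such that
$R=H(U|B)-H(U|A)-2\varepsilon>0$. There exist functions $M$ and $K$ of
$\bU$, with at most $2^{n[H(U|A)+\varepsilon]}$ values and with
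$\lfloor2^{nR}\rfloor$ values, respectively, such that $\bU$ is
recoverable from $(M,{\bf A})$ with error probability tending to 0,
and $\frac1nH(K|{\bf B},M)\rightarrow R$. \qed

{\bf Lemma 2} (cf. \cite{Win16}): If two joint pmfs of finite-valued
rvs $(A,B)$ are at distance at most $\eta\leq1$, and $A$ takes values
in ${\cal A}$, then the corresponding values of $H(A|B)$ differ by at
most $2\eta\log|{\cal A}|+(1+\eta)h\big(\eta/(1+\eta)\big)$. \qed

Both $\rho$ and $d$ are signed sums of conditional entropies of $Y$ or
of $Z$. By Lemma 2, they are uniformly continuous in the joint pmf of
$(S,V,U)$, with a modulus that does not depend on the alphabets of $V$
and $U$.

\section{Main Results}

We begin with the counterexample, proceed to the results for arbitrary
sources, and end with an application. Theorems 1--4 are proved in
Section IV.

\vspace{0.1in}

\noindent{\it {\large Model 1}: Let $X$ and $Z$ be independent, and
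uniformly distributed on $\{1,2,3\}$ and $\{0,1\}$, respectively. Let
\begin{equation}
Y=\begin{cases} *, & \mbox{if } Z\neq0 \mbox{ and } X\neq1,\\
X, & \mbox{otherwise.}\end{cases} \label{model}
\end{equation}}

{\bf Theorem 1}: Model 1 is reversible, with
\[
C_S=C_F=\log3-\tfrac13 .
\]
However, for every $n$, every public communication $\bF$, and every rv
$K$ that is with probability 1 a function of $(\bX,\bF)$ and also of
$(\bY,\bF)$,
\begin{equation}
H(K|\bZ,\bF)<nC_S. \label{strict}
\end{equation}
Hence, neither this source nor any of its $n$-fold products belongs to
UBI-PD$\downarrow$, and the conjecture of \cite{CFHa} is false.

{\it Remark}: Since the conjecture holds when
$\min\{|{\cal X}|,|{\cal Y}|\}=2$ \cite{CFHa}, the value 3 of this
minimum in Model 1 is the smallest possible.

\vspace{0.1in}

In Model 1, we have $C_S=H(Y|Z)$, and any communication that achieves
this rate must be leakage-free. The next theorem determines what such
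communication can accomplish in general.

{\bf Theorem 2}: For every source,
\begin{equation}
C_0=\max\ I(U\wedge Y|Z,V), \label{cap}
\end{equation}
where the maximum is over canonical schemes with $|{\cal Y}|-1$ stages
that satisfy
\begin{equation}
I(V\wedge Y|Z)=0,\qquad I(U\wedge Z|Y,V)=0. \label{zero}
\end{equation}
In particular, $2|{\cal Y}|-1$ messages suffice to achieve $C_0$.

The converse part rests on two propositions. The first passes from
blocks to single letters, with no restriction on the number of
messages. The second removes the resulting approximation and bounds
the number of messages.

{\bf Proposition 1}: If $R$ is an achievable leakage-free rate, there
is a sequence of schemes with defects $d_j\rightarrow0$ and yields
$\rho_j$ satisfying $\liminf_j\rho_j\geq R$.

\noindent{\bf Proof}: See Appendix A. \qed

{\bf Proposition 2}: Given a sequence of schemes with defects
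$d_j\rightarrow0$ and yields $\rho_j$, there is a canonical scheme
with $|{\cal Y}|-1$ stages, zero defect, and yield at least
$\limsup_j\rho_j$.

\noindent{\bf Proof}: See Appendix B. \qed

\vspace{0.1in}

The following theorem characterizes the sources for which (\ref{e3})
holds with equality throughout.

{\bf Theorem 3}: For every source, the following are equivalent.
\begin{itemize}
\item[(a)] The source is reversible, and the minimum in (\ref{e2}) is
attained with $W=Y$ and some $\bar Z$.
\item[(b)] $C_S=H(Y|Z)$.
\item[(c)] $C_0=H(Y|Z)$.
\item[(d)] Some canonical scheme with $|{\cal Y}|-1$ stages satisfies
(\ref{zero}) and $H(Y|U,V,Z)=0$.
\end{itemize}
If $Y$ is a function of $(X,Z)$, they are also equivalent to
$C_S=I(X\wedge Y|Z)$. For a source with a rational pmf, it is
decidable whether they hold.

{\it Remark}: Condition (d) is an interactive counterpart of the
Markov conditions given in \cite{CFHb} for one-way communication.

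\vspace{0.1in}

\noindent{\it {\large Model 2}: Let $0<\theta<1$. Let $Z$ take the
values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Given
$Z=z$, let $X$ take the values $1,2,3$ with probabilities
$\frac13,\frac{1+\theta z}{3},\frac{1-\theta z}{3}$. Let $Y$ be given
by (\ref{model}).}

For $\theta=0$, this would be Model 1 with an irrelevant random sign
attached to $Z$. The last theorem says that every $\theta>0$ destroys
reversibility, although none of the upper bounds in (\ref{e3})
changes.

{\bf Theorem 4}: For Model 2, $C_0=\log3-\frac23$, and
\[
C_S<I(X\wedge Y\downarrow Z)=C_F=H(Y|Z)=\log3-\tfrac13 .
\]

\section{Proofs of Theorems 1--4}

We first record a property shared by the two models.

{\bf Lemma 3}: In Models 1 and 2, for every $n$, a public
communication with $I(\bF\wedge\bY|\bZ)=0$ is independent of $\bS$.

\noindent{\bf Proof}: By the chain rule,
$I(F_t\wedge\bY|\bZ,F^{t-1})=0$ for every $t$. Suppose that $F^{t-1}$
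is independent of $\bS$, and fix a value of it and a value $f$ of
$F_t$.

If $t$ is odd, the conditional probability of $f$ given $\bS$ is a
function $g(\bX)$. Given $\bZ=(0,\ldots,0)$, we have $\bY=\bX$, and
every sequence in $\{1,2,3\}^n$ has positive probability. Hence, $g$
is constant.

If $t$ is even, this probability is a function $g(\bY)$, which must be
constant on the sequences ${\bf y}$ compatible with any given
${\bf z}$. Since ${\bf y}=(1,\ldots,1)$ is compatible with every
${\bf z}$, $g$ is again constant.

Thus $F^t$ is independent of $\bS$, and the lemma follows by
induction. \qed

\vspace{0.15in}

\noindent{\bf Proof of Theorem 1}: We have $\Pr\{Y=*\}=\frac13$, so
that $H(X|Y)=\frac13$. Also, $I(X\wedge Z)=0$. By (\ref{e1}),
$C_S\geq\log3-\frac13$. On the other hand, since
$h(\frac13)=\log3-\frac23$,
\begin{equation}
H(Y|Z)=\tfrac12\log3+\tfrac12h(\tfrac13)=\log3-\tfrac13, \label{hyz}
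\end{equation}
and the first assertion follows from (\ref{e3}).

Next, let $\bF$ and $K$ be as in the theorem. Since $K$ is a function
of $(\bY,\bF)$,
\[
H(K|\bZ,\bF)=nH(Y|Z)-I(\bF\wedge\bY|\bZ)-H(\bY|K,\bZ,\bF).
\]
If (\ref{strict}) fails, the last two terms vanish. Then $\bF$ is
independent of $\bS$ by Lemma 3. Fix a value of $\bF$. The sequences
${\bf x}=(2,\ldots,2)$ and ${\bf x}'=(3,\ldots,3)$ are both compatible
with ${\bf y}=(*,\ldots,*)$, and so lead to the same value of $K$.
Given $\bZ=(0,\ldots,0)$, both have positive probability, and they
lead to different values of $\bY$. This contradicts
$H(\bY|K,\bZ,\bF)=0$, and proves (\ref{strict}).

Finally, the $n$-fold product source has SK capacity $nC_S$, so that
(\ref{strict}) rules out (\ref{ubi}) for it. \qed

\vspace{0.15in}

\noindent{\bf Proof of Theorem 2}: By Propositions 1 and 2, some
canonical scheme with $|{\cal Y}|-1$ stages has zero defect and yield
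at least $C_0$. It remains to show that the yield $\rho$ of any scheme
with zero defect, canonical or not, is an achievable leakage-free
rate. We can assume that $\rho>0$. By (\ref{zero}),
\begin{equation}
H(U|Y,V)=H(U|Y,Z,V),\qquad \rho=H(U|Z,V)-H(U|Y,V). \label{ach}
\end{equation}

\noindent{\it (i) SW data compression}: The terminals run the scheme
independently on the $n$ copies. This makes $\bV$ public, and leaves
$\bU$ at terminal 1. Apply Lemma 1 with $A=(Y,V)$, $B=(Z,V)$ and
$0<\varepsilon<\rho/2$. Terminal 1 sends $M$, from which terminal 2
recovers $\bU$ with error probability tending to 0.

\noindent{\it (ii) SK construction}: Both terminals compute $K$. With
$\bF=(\bV,M)$, Lemma 1 and (\ref{ach}) give
$\frac1nH(K|\bZ,\bF)\rightarrow\rho-2\varepsilon$.

As for the leakage, since $M$ is a function of $\bU$, Fano's
inequality and (\ref{ach}) give
\[
H(M|\bY,\bZ,\bV)=nH(U|Y,Z,V)-H(\bU|M,\bY,\bZ,\bV)=nH(U|Y,V)-o(n).
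\]
Using $I(\bV\wedge\bY|\bZ)=0$, we get
\[
I(\bF\wedge\bY|\bZ)=I(M\wedge\bY|\bZ,\bV)
\leq H(M)-H(M|\bY,\bZ,\bV)\leq n\varepsilon+o(n).
\]
As $\varepsilon$ is arbitrarily small, $\rho\leq C_0$. \qed

\vspace{0.15in}

\noindent{\bf Proof of Theorem 3}: Under (a),
$C_S=C_F=H(Y|\bar Z)\geq H(Y|Z)$, which gives (b) by (\ref{e3}). Under
(b), equality holds throughout (\ref{e3}), which gives (a) with
$\bar Z=Z$.

Since $C_0\leq C_S\leq H(Y|Z)$, (c) implies (b). For the reverse
implication, observe that
\[
H(K|\bZ,\bF)\leq H(\bY|\bZ,\bF)+H(K|\bY,\bF)
=nH(Y|Z)-I(\bF\wedge\bY|\bZ)+H(K|\bY,\bF).
\]
If $R=H(Y|Z)$ in Definition 1, then by (\ref{fano}),
$I(\bF\wedge\bY|\bZ)\leq 1+n\varepsilon(1+R+\varepsilon)$. Thus, this
rate is leakage-free whenever it is achievable.

A scheme satisfying (\ref{zero}) has yield $H(Y|Z)-H(Y|U,V,Z)$, so
that (c) and (d) are equivalent by Theorem 2. If $Y$ is a function of
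$(X,Z)$, then $H(Y|Z)=I(X\wedge Y|Z)$.

Lastly, the achievability proof above applies to all schemes with zero
defect. Therefore, (d) is unchanged if the even-numbered messages are
allowed to be arbitrary messages of terminal 2 with at most
$|{\cal Y}|$ values. The conditions in (d) are then polynomial
equations in finitely many transition probabilities, and their
solvability is decidable \cite{Tar51}. \qed

\vspace{0.15in}

\noindent{\bf Proof of Theorem 4}: The value of $H(Y|Z)$ is again
given by (\ref{hyz}). Let $(X,Y)-Z-\bar Z$. For a value $\bar z$ of
$\bar Z$, set $w=\Pr\{Z\neq0|\bar Z=\bar z\}$ and
$\pi=\Pr\{X=2|Y=*,\bar Z=\bar z\}$, with $\pi$ arbitrary if $w=0$. The
event $\{X=1\}$ is independent of $(Z,\bar Z)$, and so
\[
I(X\wedge Y|\bar Z=\bar z)=h(\tfrac13)+\tfrac23
\Big[h\Big(\tfrac{1-w}{2}+w\pi\Big)-w\,h(\pi)\Big]
\geq h(\tfrac13)+\tfrac23(1-w),
\]
by the concavity of $h$. The average of $w$ is $\frac12$. Hence,
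$I(X\wedge Y\downarrow Z)\geq\log3-\frac13$, and the equalities in the
display of the theorem follow from (\ref{e3}).

Now consider a scheme with zero defect. By Lemma 3, $V$ is independent
of $S$. Fix values $v$ and $u$, and let $g(x)=\Pr\{U=u|X=x,V=v\}$. The
condition $I(U\wedge Z|Y=*,V=v)=0$ reads
\[
(1+\theta)g(2)+(1-\theta)g(3)=(1-\theta)g(2)+(1+\theta)g(3),
\]
i.e., $g(2)=g(3)$. Thus, given $V$, the rv $U$ depends on $S$ only
through the indicator of $\{X=1\}$, and the yield is at most
$h(\frac13)$. This indicator, being a function of $Y$ too, attains the
bound with zero defect. By Theorem 2, $C_0=h(\frac13)<H(Y|Z)$, and by
Theorem 3, $C_S<H(Y|Z)$. \qed

\section{Discussion}

In a UBI-PD$\downarrow$ source, the terminals agree on a common rv
letter by letter, and block coding is needed only for the final
extraction of the key. Model 1 shows that reversibility can also arise
from a SW codeword of positive rate which, given $\bZ$, is almost
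independent of $\bY$. By Theorem 3, for the sources with
$C_S=H(Y|Z)$, a single such codeword, preceded by a bounded
letter-by-letter discussion, is all that is ever needed. The same
holds with the roles of the terminals interchanged.

Our results do not cover reversible sources for which neither $W=Y$
nor $W=X$ is optimal in (\ref{e2}). For those sources, both terminals
may be able to send codewords of positive rate without any loss of
secrecy. The bound (\ref{A2}) below on the messages of terminal 2 is
then unavailable. We do not know whether reversibility admits a finite
criterion in that case.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Proof of Proposition 1}

We can assume that $R>0$, so that $\ell=\log|{\cal S}|\geq1$. Fix
$0<\delta\leq\frac14$. By Definition 1 and (\ref{fano}), there exist
$n$, $\bF$ and $K$ with
\begin{equation}
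I(\bF\wedge\bY|\bZ)\leq n\delta^3,\quad
H(K|\bY,\bF)\leq n\delta^3,\quad
|H(K|\bZ,\bF)-nR|\leq n\delta^3. \label{A1}
\end{equation}
Appending a constant message if necessary, let $r$ be even, and set
$\bG=(G_1,\ldots,G_{r+1})=(\bF,K)$. Then $\bG$ satisfies the Markov
conditions of a public communication.

A {\em pattern} is a sequence
$\sigma\in\{{\sf x},{\sf y},{\sf z},{\sf s}\}^n$. Let $O_\sigma$ be the
sequence whose $i^{th}$ entry is $X_i$, $Y_i$, $Z_i$ or $S_i$,
according as $\sigma_i$ is ${\sf x}$, ${\sf y}$, ${\sf z}$ or
${\sf s}$. For $N\subseteq\{1,\ldots,n\}$, write
$S_N=(S_i,\ i\in N)$, and similarly for $Y$ and $Z$.

{\bf Lemma 4}: For every pattern $\sigma$, with
$N=\{i:\sigma_i={\sf x}\}$,
\begin{align*}
\mbox{(a)}\quad&\sum_{t\ {\rm odd}}
I(G_t\wedge S_N|O_\sigma,G^{t-1})\leq n\delta^3,\\
\mbox{(b)}\quad&\sum_{t\ {\rm even}}
I(G_t\wedge\bS|O_\sigma,G^{t-1})\leq n\delta^3+|N|\ell .
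\end{align*}

\noindent{\bf Proof}: Let $L=\{i:\sigma_i={\sf z}\}$ and
$O'=(Y_{L^c},Z_L)$. Then $O'$ is a function of $(O_\sigma,S_N)$, which
is a function of $\bS$. For even $t$, the Markov condition gives
\[
I(G_t\wedge\bS|O_\sigma,S_N,G^{t-1})\leq I(G_t\wedge\bS|O',G^{t-1})
=I(G_t\wedge Y_L|O',G^{t-1}).
\]
The sum of the right side over even $t$ is at most
$I(\bF\wedge Y_L|O')$. Since $Z_{L^c}$ and $Y_L$ are conditionally
independent given $O'$,
\[
I(\bF\wedge Y_L|O')\leq I(\bF\wedge Y_L|Y_{L^c},\bZ)
\leq I(\bF\wedge\bY|\bZ).
\]
Hence, by (\ref{A1}),
\begin{equation}
\sum_{t\ {\rm even}}I(G_t\wedge\bS|O_\sigma,S_N,G^{t-1})
\leq n\delta^3. \label{A2}
\end{equation}
Part (b) follows, because
$\sum_tI(G_t\wedge S_N|O_\sigma,G^{t-1})\leq H(S_N)\leq|N|\ell$.

For part (a), let $\Delta_t=I(\bX\wedge S_N|O_\sigma,G^t)$. As
$O_\sigma$ includes $X_N$ and the copies are independent,
$\Delta_0=0$. For odd $t$, expanding
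$I(\bX,G_t\wedge S_N|O_\sigma,G^{t-1})$ in two ways and using the
Markov condition, we get
\[
\Delta_t=\Delta_{t-1}-I(G_t\wedge S_N|O_\sigma,G^{t-1}).
\]
For even $t$,
\[
\Delta_t\leq I(\bX\wedge S_N,G_t|O_\sigma,G^{t-1})
\leq\Delta_{t-1}+I(G_t\wedge\bS|O_\sigma,S_N,G^{t-1}).
\]
Summing over $t$, and using $\Delta_{r+1}\geq0$ and (\ref{A2}), we
obtain (a). \qed

\vspace{0.1in}

We now choose the pattern at random. For
\begin{equation}
(a,b,c)\in[0,\delta^2]\times[\delta,2\delta]\times[0,1-2\delta],
\label{box}
\end{equation}
let $\sigma_1,\ldots,\sigma_n$ be i.i.d., taking the values
${\sf x},{\sf s},{\sf z},{\sf y}$ with probabilities $a$, $b-a$, $c$,
$1-b-c$, respectively. Let $T$ be uniform on $\{1,\ldots,n\}$, with
$T$, $\sigma$ and $(\bS,\bG)$ mutually independent. Let $\Omega$
consist of $T$ and all the entries of $\sigma$ and of $O_\sigma$ other
than the $T^{th}$. Then $S_T$ has the pmf of $S$ and is independent of
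$\Omega$. Define
\begin{align*}
\alpha&=\sum_{t\ {\rm odd}}I(G_t\wedge S_T|X_T,\Omega,G^{t-1}),&
\gamma&=I(K\wedge Y_T|\Omega,\bF)-I(K\wedge Z_T|\Omega,\bF),\\
\beta&=\sum_{t\ {\rm even}}I(G_t\wedge S_T|Y_T,\Omega,G^{t-1}),&
\lambda&=I(\bG\wedge Y_T|Z_T,\Omega).
\end{align*}

For a real function $\Psi$ of the pattern, the mean
$\bar\Psi=\E\Psi(\sigma)$ is a polynomial in $(a,b,c)$. Let
$\sigma^{\sf x}$ denote $\sigma$ with its $T^{th}$ entry replaced by
${\sf x}$, and similarly for the other labels. Differentiating the
product measure (cf. \cite{Mar74}) gives
\[
\frac{\partial\bar\Psi}{\partial a}
=n\E[\Psi(\sigma^{\sf x})-\Psi(\sigma^{\sf s})],\quad
\frac{\partial\bar\Psi}{\partial b}
=n\E[\Psi(\sigma^{\sf s})-\Psi(\sigma^{\sf y})],\quad
\frac{\partial\bar\Psi}{\partial c}
=n\E[\Psi(\sigma^{\sf z})-\Psi(\sigma^{\sf y})].
\]
We apply this to the following functions of a fixed pattern:
\begin{align*}
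\Psi_1(\sigma)&=\sum_{t\ {\rm odd}}H(G_t|O_\sigma,G^{t-1}),&
\Psi_3(\sigma)&=H(K|O_\sigma,\bF),\\
\Psi_2(\sigma)&=\sum_{t\ {\rm even}}H(G_t|O_\sigma,G^{t-1}),&
\Psi_4(\sigma)&=H(\bG|O_\sigma,\bZ).
\end{align*}
Since $\bZ$ and $Y_T$ are conditionally independent given
$(Z_T,\Omega)$, we have $\lambda\leq I(\bG\wedge Y_T|\bZ,\Omega)$.
Therefore,
\[
n\alpha=\frac{\partial\bar\Psi_1}{\partial a},\qquad
n\beta=-\frac{\partial\bar\Psi_2}{\partial b},\qquad
n\gamma=\frac{\partial\bar\Psi_3}{\partial c},\qquad
n\lambda\leq\frac{\partial\bar\Psi_4}{\partial c}.
\]
We integrate each relation in the indicated variable, holding the
other two fixed.

A random pattern for $a=0$ is obtained from one for $a=\delta^2$ by
changing every ${\sf x}$ to ${\sf s}$. This lowers $\Psi_1$ by the sum
in Lemma 4(a). Hence,
\begin{equation}
\int_0^{\delta^2}\alpha\,da\leq\delta^3. \label{A3}
\end{equation}

The function $\Psi_2$ is smallest at $({\sf s},\ldots,{\sf s})$, and
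exceeds this value by the sum in Lemma 4(b). As
$\E|N|\leq n\delta^2$,
\begin{equation}
\int_\delta^{2\delta}\beta\,db\leq\delta^3+\delta^2\ell. \label{A4}
\end{equation}

At $c=1-2\delta$, the expected number of labels other than ${\sf z}$
is $2\delta n$, so that $\bar\Psi_3\geq H(K|\bZ,\bF)-2\delta n\ell$.
At $c=0$, the pair $(O_\sigma,Y_N)$ determines $\bY$, so that
$\bar\Psi_3\leq H(K|\bY,\bF)+\delta^2n\ell$. By (\ref{A1}),
\begin{equation}
\int_0^{1-2\delta}\gamma\,dc\geq R-2\delta^3-(2\delta+\delta^2)\ell
\geq R-3\delta\ell. \label{A5}
\end{equation}

We always have $\bar\Psi_4\leq H(\bG|\bZ)$. At $c=0$, $O_\sigma$ is a
function of $\bY$ and of the $S_i$ with
$\sigma_i\in\{{\sf x},{\sf s}\}$, whose expected number is at most
$2\delta n$. Thus, $\bar\Psi_4\geq H(\bG|\bY,\bZ)-2\delta n\ell$
there. Since
$I(\bG\wedge\bY|\bZ)\leq I(\bF\wedge\bY|\bZ)+H(K|\bZ,\bF)$, we get
from (\ref{A1}) that
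\begin{equation}
\int_0^{1-2\delta}\lambda\,dc\leq R+2\delta^3+2\delta\ell
\leq R+3\delta\ell. \label{A6}
\end{equation}

Next, let $(a,b,c)$ itself be uniformly distributed on the box
(\ref{box}). Each of $\alpha,\beta,\gamma,\lambda$ is linear in the
pmf of the pattern, and so is replaced by its average over the box. By
(\ref{A3})--(\ref{A6}), we now have
\begin{equation}
\alpha+\beta\leq3\delta\ell,\qquad
\gamma\geq\frac{R-3\delta\ell}{1-2\delta},\qquad
\lambda-\gamma\leq12\delta\ell. \label{A7}
\end{equation}
Let $P$ be the joint pmf of $(S_T,\Omega,\bG)$. Write $S$ for $S_T$,
and set $V=(\Omega,\bF)$, $U=K$. Under $P$, the expressions
(\ref{yield}) and (\ref{defect}) satisfy
\[
\rho=\gamma+I(U\wedge Z|Y,V),\qquad \lambda=I(V\wedge Y|Z)+\rho,
\]
where the second identity uses the independence of $\Omega$ and $S$.
Hence,
\begin{equation}
\rho\geq\gamma,\qquad d=\lambda-\gamma. \label{A8}
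\end{equation}

The pair $(V,U)$ need not be a scheme under $P$. It is one under the
pmf
\[
Q(s,\omega,{\bf g})=P(s)P(\omega)
\prod_{t\ {\rm odd}}P(g_t|x,\omega,g^{t-1})
\prod_{t\ {\rm even}}P(g_t|y,\omega,g^{t-1}),
\]
where $s=(x,y,z)$ and undefined conditional pmfs are chosen
arbitrarily; terminal 1 generates $\Omega$ and sends it with its first
message. By the chain rule, $D(P\|Q)=\alpha+\beta\leq3\delta\ell$. By
Pinsker's inequality and Lemma 2, the values of $\rho$ and $d$ under
$P$ and $Q$ differ by amounts that tend to 0 with $\delta$, uniformly
in $n$ and $r$. Letting $\delta\rightarrow0$ in (\ref{A7}) and
(\ref{A8}) completes the proof. \qed

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: Proof of Proposition 2}

We regard a scheme as a list of transition matrices, so that it can be
run on any pmf $q$ on ${\cal S}$. For $m=1,2,\ldots$, let
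$\varphi_m(q)$ be the supremum of $\rho-md$ over all schemes, and let
$\psi_m(q)$ be the supremum over schemes with no communication. These
functions take values in $[0,\log|{\cal Y}|]$, are continuous by Lemma
2, and are nonincreasing in $m$. Denote their limits by $\varphi$ and
$\psi$.

Every sequence of schemes with $d_j\rightarrow0$ has
$\limsup_j\rho_j\leq\varphi(q)$. Also, near-maximizers for
$\varphi_m(q)$, as $m\rightarrow\infty$, form a sequence with defects
tending to 0 and yields tending to $\varphi(q)$. It suffices to prove
the following.

{\bf Claim}: If $Y$ takes at most $k+1$ values under $q$, then some
canonical scheme with $k$ stages has zero defect and yield at least
$\varphi(q)$.

We make three preliminary observations.

(i) {\em Some scheme with no communication, and with at most
$|{\cal X}|+1$ values of $U$, has zero defect and yield at least
$\psi(q)$.} Indeed, without communication, $\rho-md$ is the average of
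a continuous function of $P_{X|U=u}$. By Carath\'eodory's theorem,
$\psi_m(q)$ is attained with at most $|{\cal X}|+1$ values of $U$. The
maximizer has $d\leq\frac1m\log|{\cal Y}|$ and $\rho\geq\psi(q)$, and
we take a limit point as $m\rightarrow\infty$.

(ii) Let $C$ be the component of $\Gamma(q)$ containing $Y$, and let
$q^C$ be the conditional pmf of $S$ given $C$. Every term in
(\ref{yield}) and (\ref{defect}) is conditioned on $Y$ or on $Z$, and
hence on $C$. So, the yield and defect of a scheme under $q$ are the
averages of those under $q^C$. It follows that
\begin{equation}
\varphi(q)\leq\E\varphi(q^C). \label{B1}
\end{equation}
It also follows that the scheme in (i) can be preceded by any number
of canonical stages in which terminal 1 sends a constant, with no
change in yield or defect.

(iii) Let $V'$ be the communication $V$ stopped at a time determined
by the messages sent so far. Let $\rho'$ and $d'$ be the yield and
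defect of the rest of the scheme, run on $P_{S|V'}$. By the chain
rule,
\begin{equation}
\rho=\E\rho',\qquad d=I(V'\wedge Y|Z)+\E d'. \label{B2}
\end{equation}

We prove the claim by induction on $k$. If $Y$ is constant, then
$\varphi(q)=0$ and constant $V$ and $U$ will do; this covers $k=0$.
Assume, then, that the support ${\cal Y}_q$ of $Y$ has at least two
and at most $k+1$ elements. Let ${\cal Q}$ be the compact set of pmfs
whose support is contained in that of $q$. Let ${\cal D}$ consist of
those $p\in{\cal Q}$ for which no component of $\Gamma(p)$ contains
all of ${\cal Y}_q$. The set ${\cal D}$ is closed and nonempty. The
next lemma says that, away from ${\cal D}$, terminal 2 cannot send an
informative message without leakage.

{\bf Lemma 5}: For every $0<\eta\leq1$, there is a constant
$\kappa(\eta)<\infty$ with the following property. If $S$ has a pmf
$p\in{\cal Q}$ at distance at least $\eta$ from ${\cal D}$, and $M$ is
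a finite-valued rv with $M-Y-S$, then
\[
I(M\wedge S)\leq\kappa(\eta)\,I(M\wedge Y|Z).
\]

\noindent{\bf Proof}: Let $\tau=\eta/(|{\cal Y}||{\cal Z}|)$, and call
an edge $(y,z)$ heavy if $p(y,z)\geq\tau$. Conditioning $p$ on the
heavy edges moves it by less than $\eta$, and so gives a pmf outside
${\cal D}$. Hence, the heavy edges connect all of ${\cal Y}_q$. In
particular, $p(y)\geq\tau$ for $y\in{\cal Y}_q$.

Let $\mu_y=P_{M|Y=y}$, $\nu_z=P_{M|Z=z}$, $\mu=P_M$, and for a value
$i$ of $M$ let
\[
\xi(i)=\sum_{(y,z)\ {\rm heavy}}
\Big(\sqrt{\mu_y(i)}-\sqrt{\nu_z(i)}\Big)^2 .
\]
Since divergence dominates the squared Hellinger distance,
\begin{equation}
I(M\wedge Y|Z)=\sum_{y,z}p(y,z)D(\mu_y\|\nu_z)
\geq\tau\sum_i\xi(i). \label{B3}
\end{equation}
The number $\mu(i)$ lies between the smallest and the largest of the
$\mu_y(i)$, $y\in{\cal Y}_q$. The Cauchy-Schwarz inequality along a
simple path of heavy edges therefore gives
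\[
\Big(\sqrt{\mu_y(i)}-\sqrt{\mu(i)}\Big)^2
\leq(|{\cal Y}|+|{\cal Z}|)\,\xi(i),\qquad y\in{\cal Y}_q.
\]
Moreover, $\mu_y(i)\leq\mu(i)/\tau$, so that
$\big(\sqrt{\mu_y(i)}+\sqrt{\mu(i)}\big)^2\leq4\mu(i)/\tau$. Bounding
divergence by the $\chi^2$-divergence,
\[
I(M\wedge S)=I(M\wedge Y)\leq\frac1{\ln2}\max_{y\in{\cal Y}_q}
\sum_{i:\mu(i)>0}\frac{(\mu_y(i)-\mu(i))^2}{\mu(i)}
\leq\frac{4(|{\cal Y}|+|{\cal Z}|)}{\tau\ln2}\sum_i\xi(i).
\]
The lemma follows from (\ref{B3}). \qed

\vspace{0.1in}

Returning to the claim, choose schemes with
$\rho_j\rightarrow\varphi(q)$, and with $d_j\rightarrow0$ so fast that
$\kappa(1/j)d_j\rightarrow0$. In the $j^{th}$ scheme, stop the
communication at the first $t\geq0$ for which $P_{S|V^t}$ is at
distance less than $1/j$ from ${\cal D}$, and set $B_j=1$. If there is
no such $t$, let the communication finish, and set $B_j=0$. Let $V'$
be the stopped communication, with blank messages after the stop, and
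let $p_j=P_{S|V'}$. This is a random element of ${\cal Q}$ with mean
$q$.

Indicating by a subscript the pmf under which an entropy is computed,
we have
\begin{equation}
H_q(Y|Z)-\E H_{p_j}(Y|Z)=I(V'\wedge Y|Z)\leq d_j. \label{B4}
\end{equation}
The odd-numbered messages contribute nothing to $I(V'\wedge S|X)$.
Lemma 5 applies to each even-numbered message sent before the stop,
conditionally on the earlier messages. Hence,
\begin{align}
H_q(S|X)-\E H_{p_j}(S|X)=I(V'\wedge S|X)
&\leq\sum_{t\ {\rm even}}I(V'_t\wedge S|V'_1,\ldots,V'_{t-1})
\nonumber\\
&\leq\kappa(1/j)\,I(V'\wedge Y|Z)\leq\kappa(1/j)\,d_j. \label{B5}
\end{align}
No communication remains when $B_j=0$. So, by (\ref{B2}), for every
$m$,
\begin{equation}
\rho_j-md_j\leq\E\big[B_j\varphi_m(p_j)+(1-B_j)\psi_m(p_j)\big].
\label{B6}
\end{equation}

By compactness, a subsequence of $(p_j,B_j)$ converges in distribution
to some $(p,B)$. We have $\E p=q$, and $p\in{\cal D}$ almost surely on
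$\{B=1\}$. The left sides of (\ref{B4}) and (\ref{B5}) vanish in the
limit. Since $\E p=q$, these limits equal the expected conditional
divergences
\[
\E\sum_{y,z}p(y,z)\log\frac{p(y|z)}{q(y|z)}\qquad\mbox{and}\qquad
\E\sum_{x,y,z}p(x,y,z)\log\frac{p(y,z|x)}{q(y,z|x)} .
\]
Therefore, almost surely,
\begin{equation}
p(y,z)=p(z)q(y|z),\qquad p(x,y,z)=p(x)q(y,z|x). \label{B7}
\end{equation}
Letting $j\rightarrow\infty$ and then $m\rightarrow\infty$ in
(\ref{B6}), we get by bounded convergence that
\[
\varphi(q)\leq\E f,\qquad\mbox{where } f=B\varphi(p)+(1-B)\psi(p).
\]

The bounded random vector $(p_X,f)$, with $p_X$ the marginal of $p$ on
${\cal X}$, lies in an affine space of dimension $|{\cal X}|$. Its
mean belongs to the convex hull of the values it takes on any event of
probability 1. By Carath\'eodory's theorem, there are at most
$|{\cal X}|+1$ realizations $(p^v,B^v,f^v)$, and weights $\pi_v>0$
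summing to 1, such that each $p^v$ satisfies (\ref{B7}),
$p^v\in{\cal D}$ whenever $B^v=1$, and
\[
\sum_v\pi_vp^v(x)=q(x),\quad x\in{\cal X},\qquad
\sum_v\pi_vf^v\geq\varphi(q).
\]

We can now construct the canonical scheme. On observing $x$, terminal
1 sends $V_1=v$ with probability $\pi_vp^v(x)/q(x)$. By the second
identity in (\ref{B7}), $P_{S|V_1=v}=p^v$; by the first,
$I(V_1\wedge Y|Z)=0$. Terminal 2 sends the index $V_2$ of the
component of $\Gamma(p^v)$ containing $Y$. As $V_2$ is a function of
$(Z,V_1)$, we still have $I(V_1,V_2\wedge Y|Z)=0$.

If $B^v=1$, each component of $\Gamma(p^v)$ contains at most $k$
values of $Y$. The terminals continue with the scheme of $k-1$ stages
provided for that component by the induction hypothesis. It has zero
defect, and by (\ref{B1}) its yield, averaged over the components, is
at least $\varphi(p^v)=f^v$.

If $B^v=0$, they continue with the scheme in (i) for $p^v$, padded as
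in (ii). It has zero defect and yield at least $\psi(p^v)=f^v$.

By (\ref{B2}), the resulting canonical scheme with $k$ stages has zero
defect and yield at least $\sum_v\pi_vf^v\geq\varphi(q)$. This proves
the claim, and the proposition. \qed

\begin{thebibliography}{99}

\bibitem{AhlCsi93} R. Ahlswede and I. Csisz\'ar, ``Common randomness
in information theory and cryptography, Part I: Secret sharing,''
{\em IEEE Trans. Inf. Theory}, vol. 39, pp. 1121--1132, 1993.

\bibitem{BraRao13} M. Braverman, A. Rao, O. Weinstein and A.
Yehudayoff, ``Direct products in communication complexity,'' in {\em
Proc. IEEE Symp. Foundations of Computer Science}, 2013.

\bibitem{CFHa} E. Chitambar, B. Fortescue and M.-H. Hsieh, ``A
classical analog to entanglement reversibility,'' {\em Phys. Rev.
Lett.}, vol. 115, 090501, 2015; arXiv:1502.04433.

\bibitem{CFHb} E. Chitambar, B. Fortescue and M.-H. Hsieh,
``Distributions attaining secret key at a rate of the conditional
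mutual information,'' in {\em Proc. CRYPTO}, 2015; arXiv:1502.04430.

\bibitem{CsiKor11} I. Csisz\'ar and J. K\"orner, {\em Information
Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed.
Cambridge University Press, 2011.

\bibitem{GacKor73} P. G\'acs and J. K\"orner, ``Common information is
far less than mutual information,'' {\em Probl. Control Inf. Theory},
vol. 2, pp. 149--162, 1973.

\bibitem{GohAna10} A. A. Gohari and V. Anantharam,
``Information-theoretic key agreement of multiple terminals, Part I,''
{\em IEEE Trans. Inf. Theory}, vol. 56, pp. 3973--3996, 2010.

\bibitem{HekWil89} A. P. Hekstra and F. M. J. Willems, ``Dependence
balance bounds for single-output two-way channels,'' {\em IEEE Trans.
Inf. Theory}, vol. 35, pp. 44--53, 1989.

\bibitem{IgnWil09} T. Ignatenko and F. M. J. Willems, ``Biometric
systems: Privacy and secrecy aspects,'' {\em IEEE Trans. Inf.
Forensics Security}, vol. 4, pp. 956--973, 2009.

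\bibitem{KitCai15} K. Kittichokechai and G. Caire, ``Secret key-based
authentication with a privacy constraint,'' arXiv:1504.01614, 2015.

\bibitem{MaIsh13} N. Ma and P. Ishwar, ``The infinite-message limit of
two-terminal interactive source coding,'' {\em IEEE Trans. Inf.
Theory}, vol. 59, pp. 4071--4094, 2013.

\bibitem{Mar74} G. A. Margulis, ``Probabilistic characteristics of
graphs with large connectivity,'' {\em Probl. Peredachi Inf.}, vol.
10, no. 2, pp. 101--108, 1974.

\bibitem{Mau93} U. M. Maurer, ``Secret key agreement by public
discussion from common information,'' {\em IEEE Trans. Inf. Theory},
vol. 39, pp. 733--742, 1993.

\bibitem{MauWol99} U. M. Maurer and S. Wolf, ``Unconditionally secure
key agreement and the intrinsic conditional information,'' {\em IEEE
Trans. Inf. Theory}, vol. 45, pp. 499--514, 1999.

\bibitem{MauWol00} U. M. Maurer and S. Wolf, ``Information-theoretic
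key agreement: From weak to strong secrecy for free,'' in {\em Proc.
EUROCRYPT}, 2000.

\bibitem{PauGis26} J. Pauwels, N. Gisin and R. Renner, ``Bipartite
bound information exists,'' arXiv:2607.25838, 2026.

\bibitem{RenWol03} R. Renner and S. Wolf, ``New bounds in secret-key
agreement: The gap between formation and secrecy extraction,'' in {\em
Proc. EUROCRYPT}, 2003.

\bibitem{SleWol73} D. Slepian and J. K. Wolf, ``Noiseless coding of
correlated information sources,'' {\em IEEE Trans. Inf. Theory}, vol.
19, pp. 471--480, 1973.

\bibitem{Tar51} A. Tarski, {\em A Decision Method for Elementary
Algebra and Geometry}, 2nd ed. University of California Press, 1951.

\bibitem{TyaWat20} H. Tyagi and S. Watanabe, ``Strong converse using
change of measure arguments,'' {\em IEEE Trans. Inf. Theory}, vol. 66,
pp. 689--703, 2020.

\bibitem{Win05} A. Winter, ``Secret, public and quantum correlation
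cost of triples of random variables,'' in {\em Proc. IEEE Int. Symp.
Inf. Theory}, 2005.

\bibitem{Win16} A. Winter, ``Tight uniform continuity bounds for
quantum entropies: Conditional entropy, relative entropy distance and
energy constraints,'' {\em Commun. Math. Phys.}, vol. 347, pp.
291--313, 2016.

\end{thebibliography}
\end{document}
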